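\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cb}{{\rm cb}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\row}{{\rm row}}
\newcommand{\col}{{\rm col}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\OMex}{{\rm OM}_{\rm ex}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Matrix approximability]{On matrix approximability of operator spaces
up to complete isomorphism}
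\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Kirchberg's embedding theorem for exact $C^*$-algebras has no
analogue for operator spaces and complete isomorphisms. We construct a
separable exact operator space which does not embed into any nuclear operator
space, a $(1+\varepsilon)$-nuclear operator space which does not embed into any
$1$-exact operator space, and a $1$-exact operator space structure on $\ell_2$
no infinite-dimensional subspace of which embeds into an exact $C^*$-algebra.
We deduce that a generic operator Gromov-Hausdorff limit of matrix algebras is
not completely isomorphic to a subspace of an exact $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KL} David Kerr and Hanfeng Li determined the closure of the matrix
algebras under the operator version of Rieffel's quantum Gromov-Hausdorff
distance \cite{Rie}. It consists of the Lip-normed operator systems which are
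$1$-exact, and a generic member is an inductive limit of matrix algebras under
complete order embeddings. Exactness is a condition on one finite-dimensional
subspace at a time. For $C^*$-algebras it has a global counterpart in
Kirchberg's theorem that every separable exact $C^*$-algebra is a subalgebra of
a nuclear one \cite{KP}. This raises the problem of whether the limits of
matrix algebras, and exact operator spaces in general, can likewise be placed
inside nuclear objects.

Recall that an operator space is {\it $\lambda$-exact} if for every
$\lambda'>\lambda$ each of its finite-dimensional subspaces admits an
isomorphism $\varphi$ onto a subspace of a matrix algebra with
$\|\varphi\|_\cb\|\varphi^{-1}\|_\cb\le\lambda'$. It is {\it $\lambda$-nuclear}
if its identity map is a pointwise limit of compositions $\psi\circ\varphi$
through matrix algebras with $\|\psi\|_\cb\|\varphi\|_\cb\le\lambda$. We say
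{\it exact} or {\it nuclear} if the property holds for some $\lambda$ (nuclear
spaces are called $OS$-exact in \cite{PisEx}), and we say that $X$ {\it embeds}
into $Z$ if it is completely isomorphic to a subspace of $Z$. For a separable
operator space $X$, each of the following conditions implies the next:
\begin{enumerate}
\item[(a)] $X$ embeds into a nuclear $C^*$-algebra,
\item[(b)] $X$ embeds into a $1$-nuclear operator space,
\item[(c)] $X$ embeds into a nuclear operator space,
\item[(d)] $X$ is exact.
\end{enumerate}
When $X$ is a $C^*$-algebra all four are equivalent.

The completely isometric theory is well understood. Every separable $1$-exact
operator space is completely isometric to a subspace of a $1$-nuclear one
\cite{Kir,EOR}, so that (b) describes the spaces which embed into an operator
Gromov-Hausdorff limit of matrix algebras. On the other hand, Kirchberg and
Wassermann found a $1$-nuclear operator system with no unital complete order
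embedding into an exact $C^*$-algebra \cite{KW}, and Lupini proved the
corresponding statements for the Gurarij operator system and operator space
\cite{LupU,LupF}. These arguments rest on the $C^*$-envelope and its ternary
analogue, which are not preserved by complete isomorphisms. We have found no
treatment in the literature of the implications (b)$\Rightarrow$(a),
(c)$\Rightarrow$(b), and (d)$\Rightarrow$(c).

We prove here that all three are false. For the first we give a $1$-exact
operator space, isometric to $\ell_2$, none of whose infinite-dimensional
subspaces embeds into an exact or even a locally reflexive $C^*$-algebra
(Theorem~\ref{T-cstar}). For the second we give, for every $\varepsilon>0$, a
$(1+\varepsilon)$-nuclear operator space which embeds into no $1$-exact one
(Theorem~\ref{T-oneexact}). For the third, which requires the most work, we
give a separable exact operator space which embeds into no nuclear operator
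space, and indeed into no exact operator space with the completely bounded
approximation property (Theorem~\ref{T-nuclear}).

No finite-dimensional subspace can account for any of these failures. Each of
our spaces is instead organized along an infinitely branching tree. Given an
embedding we move along a branch, choosing each node only after the embedding
has fixed a matrix model for the preceding ones. A commutative precedent is
Alspach's quotient of $C(\omega^\omega)$ which embeds into no $C(K)$ with $K$
countable \cite{Als}. At each node we play finite-dimensional unitaries against
their free limits, as in \cite{PisEx,JP}.

The first two counterexamples occupy Sections~\ref{S-cstar} and
\ref{S-oneexact}. In Section~\ref{S-walls} we construct a tower of finite
groups, and in Section~\ref{S-norms} we extract from it a sequence of operator
space structures on a fixed finite-dimensional space. These are assembled into
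the third counterexample in Section~\ref{S-nuclear}. In
Section~\ref{S-generic} we return to Gromov-Hausdorff convergence and show that
(a) fails for a generic limit of matrix algebras.

We use \cite{Pis} and \cite{BO} as general references. Tensor products are
minimal, $\tr$ is the normalized trace, and linear maps are applied to matrices
entrywise. For a finite family $(x_i)$ in an operator space we write
$\row(x_i)=\|\sum x_ix_i^*\|^{1/2}$ and $\col(x_i)=\|\sum x_i^*x_i\|^{1/2}$.
A {\it node} is a finite sequence $t=(k_1,\dots,k_j)$ of positive integers. We
denote its length by $|t|$, its initial segment of length $i$ by $t|i$, its
parent $t|(j-1)$ by $t^-$, and its children by $tk$.

\section{Embeddings into $C^*$-algebras}\label{S-cstar}

A $C^*$-algebra $A$ is locally reflexive if and only if for every
$C^*$-algebra $B$ the natural map $A^{**}\odot B\to(A\otimes B)^{**}$ is
contractive for the minimal norm \cite{EH}. This property passes to
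unitizations and to matrix algebras over $A$, and by a theorem of Kirchberg it
holds for exact $C^*$-algebras (see \cite[Chap.\ 9]{BO}). A nonexact example
has recently been given by Zhao and Dong \cite{ZD}.

Let $g_1,\dots,g_d$ be the generators of the free group $\Fb_d$. The use of
self-polar forms in the next proof is modeled on arguments of Haagerup (see
\cite[Chap.\ 23]{PisT}).

\begin{lemma}\label{L-state}
Let $A$ be a unital locally reflexive $C^*$-algebra and $\omega$ a state on
$A\otimes C^*(\Fb_d)$ such that $\omega(1\otimes g)=0$ for all nontrivial
$g\in\Fb_d$. Then for all $a_1,\dots,a_d\in A$ we have
\[ \Big|\sum_{i}\omega(a_i\otimes g_i)\Big|^2\le
\sqrt d\,\sum_{i}\omega\big((a_i^*a_i+a_ia_i^*)\otimes1\big). \]
\end{lemma}

\begin{proof}
The GNS construction gives commuting representations $\pi$ of $A$ and $\rho$ of
$C^*(\Fb_d)$ and a unit vector $\zeta$. Set $M=\pi(A)''$. Since $M$ is a direct
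summand of $A^{**}$, the functional
$\tilde\omega(x\otimes b)=\langle x\rho(b)\zeta,\zeta\rangle$ is contractive on
$M\otimes C^*(\Fb_d)$.

Let $p\in M$ be the support of the vector state of $\zeta$, set $N=pMp$, and
let $e$ be the projection onto $\overline{N\zeta}$. On this subspace $N$ acts
faithfully with cyclic and separating vector $\zeta$. Write $J$ and $\Delta$
for the modular conjugation and modular operator. The unital completely
positive map $\theta(b)=e\rho(b)e$ takes values in $N'$. It factors through
$C^*_r(\Fb_d)$, because for $b$ in the kernel of the regular representation
$\lambda$ we have $\rho(b)\zeta=0$, and $\zeta$ is separating for $N'$. Hence
$\lambda(g)\mapsto J\theta(g)J$ extends to a unital completely positive map
$C^*_r(\Fb_d)\to N$. By Fell's absorption principle the elements
$c_i=J\theta(g_i)J$ thus satisfy
\[ \Big\|\sum c_i\otimes g_i\Big\|\le\Big\|\sum\lambda(g_i)\otimes g_i\Big\|
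=\Big\|\sum\lambda(g_i)\Big\|\le2\sqrt d . \]

The form $s(x,y)=\langle xJyJ\zeta,\zeta\rangle
=\langle\Delta^{1/2}x\zeta,y\zeta\rangle$ is an inner product on $N$ with
$s(x,x)\le\|x\zeta\|\|x^*\zeta\|$, and
$\tilde\omega(x\otimes g_i)=s(pxp,c_i)$ for all $x\in M$. Taking $x=c_i$ we get
$\sum s(c_i,c_i)\le2\sqrt d$. Taking $x=\pi(a_i)$ and applying the
Cauchy-Schwarz inequality we then get
\[ \Big|\sum\omega(a_i\otimes g_i)\Big|^2\le
2\sqrt d\sum\|\pi(a_i)\zeta\|\|\pi(a_i^*)\zeta\|, \]
which yields the lemma.
\end{proof}

For each $d$ fix a decreasing sequence of finite-index normal subgroups of
$\Fb_d$ with trivial intersection, and let $\pi_{d,k}$ be the representation of
$\Fb_d$ by permutation matrices on the $k$th quotient. The support condition in
the following definition is patterned on that of Schreier's Banach space.

\begin{definition}\label{D-admissible}
Let $0\le j\le d$ and let $(k_1,\dots,k_j)$ be a node. Write $n_l$ for the
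dimension of $\pi_{d,k_1}\otimes\dots\otimes\pi_{d,k_l}$, with $n_0=1$, and
write $U_{li}\in M_{n_j}$ for $\pi_{d,k_l}(g_i)$ acting on the $l$th tensor
factor. Let $(f_{li})_{l\le j,\,i\le d}$ be an orthonormal family in $\ell_2$
with $f_{li}$ supported in $[n_{l-1},\infty)$, and let $f$ be a vector of norm
at most one supported in $[n_j,\infty)$. The map $q:\ell_2\to M_{n_j}$ given by
\[ q(x)=\frac12\langle x,f\rangle1+
\frac1{2d}\sum_{l=1}^j\sum_{i=1}^d\langle x,f_{li}\rangle U_{li} \]
is said to be {\it admissible}. We also call every functional of norm at most
one admissible. We denote by $H$ the space $\ell_2$ with the matrix norms
$\|x\|=\sup_q\|q(x)\|$, where $q$ ranges over all admissible maps, for all $d$.
\end{definition}

\begin{lemma}\label{L-H}
The operator space $H$ is isometric to $\ell_2$ and $1$-exact, and every finite
orthonormal family $(x_i)$ in $H$ satisfies $\row(x_i)\le1$ and
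$\col(x_i)\le1$.
\end{lemma}

\begin{proof}
A map $q$ as displayed above is the average of two maps of the form
$x\mapsto\sum_\alpha\langle x,f_\alpha\rangle c_\alpha$ with $(f_\alpha)$
orthonormal and $\sum\|c_\alpha\|^2\le1$. Since the scalar matrix
$[\langle x_i,f_\alpha\rangle]$ is a contraction, this gives the last
assertion, and with it the first.

Let $H_N$ be the span of the first $N$ basis vectors. Suppose that $n_j>N$ and
let $l$ be least with $n_l>N$. Then $f$ and the $f_{l'i}$ with $l'>l$ are
orthogonal to $H_N$. Thus on $H_N$ the map $q$ is the average over $i$ of the
maps
\[ x\mapsto\frac12\langle x,f_{li}\rangle U_{li}+
\frac1{2d}\sum_{l'<l}\sum_{i'}\langle x,f_{l'i'}\rangle U_{l'i'} . \]
Diagonalizing $U_{li}$ in its own tensor factor, we see that each of these is a
direct sum of admissible maps into $M_{n_{l-1}}$. The matrix norms of $H_N$ are
therefore determined by maps into matrices of size at most $N$. So $H_N$ is a
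subspace of a subhomogeneous $C^*$-algebra, and $H$ is $1$-exact.
\end{proof}

\begin{theorem}\label{T-cstar}
No infinite-dimensional subspace of the $1$-exact operator space $H$ embeds
into a locally reflexive $C^*$-algebra. In particular none embeds into an exact
$C^*$-algebra.
\end{theorem}

\begin{proof}
Let $X\subseteq H$ be infinite-dimensional, let $A$ be unital and locally
reflexive, and suppose that $u:X\to A$ is an injective complete contraction
with $\|u^{-1}\|_\cb\le C$. Fix $d$. For every node $t=(k_1,\dots,k_{l-1})$
with $l\le d$ we recursively choose orthonormal vectors
$f^t_1,\dots,f^t_d\in X$ which are supported in $[n_{l-1},\infty)$ and
orthogonal to the vectors chosen for the proper initial segments of $t$. This
is possible because these conditions define a subspace of finite codimension
in $X$. Set $a^t_i=e_{12}\otimes u(f^t_i)\in M_2(A)$.

A node $r$ of length $d$ determines an admissible map $q_r$ with
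$f_{li}=f_i^{r|(l-1)}$ and $f=0$. By Paulsen's off-diagonal lemma and Arveson's
extension theorem, $C^{-1}q_r\circ u^{-1}$ extends to the corner of a unital
completely positive map $M_2(A)\to M_2(M_{n_d})$. Compressing by the vector
$(1,1)/\sqrt2$ we obtain a unital completely positive map
$\Psi_r:M_2(A)\to M_{n_d}$ with
\[ \Psi_r\big(a_i^{r|(l-1)}\big)=(4Cd)^{-1}U_{li}. \]
Put $h_t=\sum_i(a_i^{t*}a^t_i+a^t_ia_i^{t*})$. By Lemma~\ref{L-H} we have
$\sum_{l=1}^dh_{r|(l-1)}\le2$, and so there is an $l=l(r)$ for which
$\tr\,\Psi_r(h_{r|(l-1)})\le2/d$.

We claim that there are an $l$ and a node $t$ of length $l-1$ such that, for
infinitely many $k$, the node $tk$ has an extension $r_k$ of length $d$ with
$l(r_k)=l$. Otherwise we could choose $k_1,\dots,k_d$ successively so that no
extension $r$ of $(k_1,\dots,k_l)$ has $l(r)=l$, and then no value would remain
for $l(k_1,\dots,k_d)$.

For these $k$ define states on $M_2(A)\otimes C^*(\Fb_d)$ by
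$\omega_k(a\otimes g)=\tr(\Psi_{r_k}(a)\pi_{d,k}(g)^{\rm T})$, with $\pi_{d,k}$
acting on the $l$th tensor factor. A weak$^*$ cluster point $\omega$ satisfies
the hypothesis of Lemma~\ref{L-state}, as well as
\[ \sum_i\omega(a^t_i\otimes g_i)=\frac1{4C},\qquad
\omega(h_t\otimes1)\le\frac2d . \]
Hence $32C^2\ge\sqrt d$. Since $d$ was arbitrary, this is a contradiction.
\end{proof}

\section{Embeddings into $1$-exact operator spaces}\label{S-oneexact}

A sequence of tuples in $C^*$-algebras {\it converges strongly} to a tuple if
the norm of every $^*$-polynomial converges. The same then holds for
polynomials with matrix coefficients. Independent Haar unitary matrices almost
surely converge strongly to free Haar unitaries, and jointly with any strongly
convergent deterministic matrices having a limit distribution they converge
strongly to the reduced free product \cite{CM} (cf.\ \cite{HT}). In particular,
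for all $p$ and $n$ there is a sequence of pairs of unital embeddings
$\alpha_k:M_p\to M_{N_k}$ and $\pi_k:M_n\to M_{N_k}$ converging strongly to the
canonical embeddings into $(M_p,\tr)*(M_n,\tr)$. We call such a sequence
{\it asymptotically free}.

For a $p\times p$ matrix $x=[x_{ij}]$ over an operator space set
\[ |x|=p^{-1/2}\max(\row(x_{ij}),\col(x_{ij})). \]
Thus $|x|^2$ is the larger of $\|(\tr\otimes\id)(xx^*)\|$ and
$\|(\tr\otimes\id)(x^*x)\|$. This norm is not increased by complete
contractions, and it is preserved by unital embeddings of $M_p$ into larger
matrix algebras. The free product estimate in the next proof is an
operator-valued form of Voiculescu's inequality (see \cite{Jun}).

\begin{lemma}\label{L-free}
Let $Z$ be $1$-exact, let $x_1\in M_p(Z)$ and $x_2\in M_n(Z)$, and let
$(\alpha_k,\pi_k)_k$ be asymptotically free. Then
\[ \limsup_k\|(\alpha_k\otimes\id)(x_1)+(\pi_k\otimes\id)(x_2)\|\le
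\max(\|x_1\|,\|x_2\|)+2|x_1|+2|x_2| . \]
\end{lemma}

\begin{proof}
By $1$-exactness we may assume that $Z$ is a matrix algebra. The left side is
then the norm of $x_1+x_2$ over the reduced free product. On the free product
Hilbert space let $P_i$ be the projection onto the words which begin in the
$i$th algebra. Then $P_1P_2=0$, and $(1-P_i)a(1-P_i)=\tr(a)(1-P_i)$ for $a$ in
the $i$th algebra. So $x_i(1-P_i)$ and $(1-P_i)x_i$ have norm at most $|x_i|$,
and it remains to write $x_i=P_ix_iP_i+x_i(1-P_i)+(1-P_i)x_iP_i$.
\end{proof}

\begin{theorem}\label{T-oneexact}
For every $\varepsilon>0$ there is a separable $(1+\varepsilon)$-nuclear
operator space which does not embed into any $1$-exact operator space.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\le1$. Fix $m$ and set $n=m(2m+1)$. Starting
with $N_\emptyset=1$, choose for each node $t$ with $|t|<m$ an asymptotically
free sequence $\alpha_{tk}:M_{N_t}\to M_{N_{tk}}$,
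$\pi_{tk}:M_n\to M_{N_{tk}}$.

Let $F$ be a nonempty finite set of nodes of length at most $m$ which is closed
under taking parents. Denote by $Y_F$ the space of all
$(s_t,y_t)_t\in\prod_{|t|\le m}(M_{N_t}\oplus M_n)$ such that for every
$t\notin F$ we have $y_t=0$ and
\begin{equation}\label{E-rec}
s_t=\alpha_t(s_{t^-})+\varepsilon\pi_t(y_{t^-}).
\end{equation}
Restriction to $F$ maps $Y_F$ bijectively onto a finite-dimensional
$C^*$-algebra. The inverse has completely bounded norm at most $1+\varepsilon$,
since along any branch the last term in (\ref{E-rec}) can be nonzero only at
the first node outside $F$. The spaces $Y_F$ increase with $F$, and so the
closure $Y_m$ of their union is $(1+\varepsilon)$-nuclear. The same is then
true of the $c_0$-direct sum of the $Y_m$. It now suffices to show that every
injective complete contraction $u$ from $Y_m$ to a $1$-exact space satisfies
$\|u^{-1}\|_\cb\ge\varepsilon m/2$.

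For $|t|<m$ and $y\in M_n$ let $h_t(y)\in Y_m$ be the element for which
$y_t=y$, $y_r=0$ for $r\ne t$, $s_\emptyset=0$, and (\ref{E-rec}) holds at all
nonempty nodes. Then $h_t$ is a complete isometry, so that
$z_t=\sum_{a,b}e_{ab}\otimes h_t(e_{ab})$ satisfies $\|z_t\|=n$ and $|z_t|=1$.
Write $\bar\alpha(x)=\overline{\alpha(\bar x)}$ for the conjugate of an
embedding $\alpha$, noting that conjugation preserves asymptotic freeness.
Define $x_t\in M_{N_t}(Y_m)$ by $x_\emptyset=0$ and
\[ x_{tk}=(\bar\alpha_{tk}\otimes\id)(x_t)+(\bar\pi_{tk}\otimes\id)(z_t). \]
Then $|x_t|\le|t|$, and so by Lemma~\ref{L-free} we have
$\|u(x_{tk})\|\le\max(\|u(x_t)\|,n)+2m+1$ for all large $k$. We can thus find a
node $t$ of length $m$ with $\|u(x_t)\|\le2n$.

On the other hand, the $s_t$-coordinate of $x_t$ has the form
\[ \varepsilon\sum_{j=1}^m\sum_{a,b}
\overline{\sigma_j(e_{ab})}\otimes\sigma_j(e_{ab}) \]
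for some unital embeddings $\sigma_j:M_n\to M_{N_t}$. Applying the state
$\bar x\otimes y\mapsto\tr(x^*y)$ we get $\|x_t\|\ge\varepsilon mn$, as
desired.
\end{proof}

\section{Walls and covers}\label{S-walls}

The third counterexample depends on a Cayley graph which contains finite
subgraphs of fixed large average degree and arbitrarily large girth. Such
subgraphs obstruct exactness of the group \cite{Wil}. Groups of this kind
originate with Gromov \cite{Gro}, and residually finite ones were constructed
by Osajda \cite{Osa}. We need in addition that the subgraphs at different
scales have large intersections, and so we give a direct construction. The idea
of using homology covers and their walls is borrowed from \cite{AGS,AO}.

Fix an integer $\nu\ge2$, a power $q$ of $2$ with $q>\nu$, and a finite
elementary abelian $2$-group $A$ with $|A|>q$. Let $F=A_1*\dots*A_\nu$ be the
free product of $\nu$ copies of $A$. It is generated by the set $S$ of
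involutions $(i,a)$, where $1\le i\le\nu$ and $0\ne a\in A$. A word in $S$ is
{\it reduced} if consecutive terms have different indices $i$. For a quotient
$Q$ of $F$ through which $F\to A^\nu$ factors, $\Cay(Q)$ is the graph with
vertex set $Q$ and edges $\{g,gs\}$ labeled by $s\in S$. If $s=(i,a)$ we call
$a$ the {\it letter} of the edge.

\begin{definition}
A {\it wall system} consists of a finite quotient $Q$ as above, a finite
$Q$-set $W$, points $x_1,\dots,x_\nu\in W$ with $x_i$ fixed by $A_i$, and a
$Q$-invariant reflexive symmetric relation $\sim$ on $W$. The {\it wall} of the
edge $\{g,g(i,a)\}$ is $gx_i$. For a map $\chi$ from $W$ to the set of
subgroups of $A$, we denote by $T_\chi$ the spanning subgraph of $\Cay(Q)$
consisting of the edges whose letter $a$ and wall $x$ satisfy $a\in\chi(x)$.
\end{definition}

We use the same notation $T_\chi$ for the preimage of this graph in the Cayley
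graph of any larger quotient of $F$.

Let $\cX$ be a $Q$-invariant family of such maps $\chi$. We define a new wall
system, called the {\it $\cX$-cover}, or the {\it plain cover} when
$\cX=\emptyset$. Let $Q'$ be the image of the homomorphism
$F\to A^W\rtimes Q$ which sends $(i,a)$ to $(a\delta_{x_i},(i,a))$. Set
$D(x)=\{z\in W:z\not\sim x\}$ and
\[ W'=\{(x,\varphi):x\in W,\ \varphi\in A^{D(x)}\},\qquad
(f,g)(x,\varphi)=\big(gx,\,f|_{D(gx)}+g\varphi\big). \]
The point $x_i'=(x_i,0)$ is fixed by $A_i$ because $x_i\notin D(x_i)$. We
declare that $(x,\varphi)\sim(y,\psi)$ if one of the following holds:
\begin{enumerate}
\item[(1)] $x\sim y$, and $\varphi=\psi$ on $D(x)\cap D(y)$,
\item[(2)] there is a $\chi\in\cX$ such that $\varphi(z)-\psi(z)\in\chi(z)$ for
all $z\in D(x)\cap D(y)$.
\end{enumerate}
We will use the construction through two observations. If an edge of $\Cay(Q')$
at the vertex $(f,g)$ lies over an edge with letter $a$ and wall $x$, then
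traversing it changes $f$ by $a\delta_x$, and its wall is $(x,f|_{D(x)})$.

Call a connected subgraph of $\Cay(Q)$ a {\it cell} if the walls of its edges
are pairwise related.

\begin{lemma}\label{L-cell}
Consider the $\cX$-cover of a wall system.
\begin{enumerate}
\item For $\chi\in\cX$, every component of $T_\chi$ in $\Cay(Q')$ is a cell.
\item If $Y\subseteq\Cay(Q)$ is a cell, then every component $Y'$ of its
preimage in $\Cay(Q')$ is a cell, and closed paths in $Y'$ lift to closed paths
in every iterated cover of the new system.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along such a component, $f(z)$ is constant modulo $\chi(z)$ for every $z$,
and so (2) applies.

(ii) Let $(f_0,g_0)$ be a vertex of $Y'$. Along $Y'$ the function $f$ changes
only at walls of $Y$, and these lie outside $D(x)$ for every wall $x$ of $Y$.
Hence all edges of $Y'$ which lie over the wall $x$ have the same wall
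$(x,f_0|_{D(x)})$. By (1), $Y'$ is a cell. Along a closed path in $Y'$ the
value $f(x)$ returns to itself, so the letters of the edges with wall
$(x,f_0|_{D(x)})$ sum to zero. Thus the path lifts to closed paths in any cover
of the new system. For further covers repeat the argument with the cell $Y'$ in
place of $Y$.
\end{proof}

Let $\cL$ be a set of reduced words which is closed under taking (contiguous)
subwords, and let $L,R\ge1$. We say that a wall system is
{\it $(L,R)$-separated} for $\cL$ if the successive walls $z_1,z_2,\dots$ of
every path with label in $\cL$ satisfy
\[ z_s\ne z_t\quad\text{for }0<t-s\le R,\qquad
z_s\not\sim z_t\quad\text{for }L\le t-s\le R. \]

\begin{lemma}\label{L-separated}
Suppose that a wall system is $(L,R)$-separated for $\cL$.
\begin{enumerate}
\item If $R+1\ge2L$, then the plain cover is $(L,R+1)$-separated for $\cL$.
\item If no word in $\cL$ of length $\ell$ labels a path in any $T_\chi$ with
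$\chi\in\cX$, then the $\cX$-cover is $(2L+\ell,R)$-separated for $\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a path in the cover with label in $\cL$, letters $a_s$, and walls
$(z_s,\varphi_s)$. These walls are distinct whenever the $z_s$ are. Suppose
that $t-s\le R+1$ and $s+L\le v\le t-L$. Then $z_v$ lies in
$D(z_s)\cap D(z_t)$ and occurs only once among $z_s,\dots,z_t$. Consequently
\begin{equation}\label{E-middle}
\varphi_t(z_v)-\varphi_s(z_v)=a_v\ne0 .
\end{equation}

In case (i), condition (1) fails for $L\le t-s\le R$ because
$z_s\not\sim z_t$, and it fails for $t-s=R+1$ by (\ref{E-middle}) with
$v=s+L$. Since unrelated walls are distinct, this proves (i).

In case (ii), let $2L+\ell\le t-s\le R$. Again (1) fails. Given $\chi\in\cX$,
among the $\ell$ edges starting at position $s+L$ there is one with
$a_v\notin\chi(z_v)$, and so (2) fails by (\ref{E-middle}).
\end{proof}

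\begin{proposition}\label{P-tower}
Let $\varepsilon>0$. There are wall systems $(Q_k,W_k)$ for $k\ge1$, each an
iterated cover of the previous one, and sets $\cB_k$ of words of length
$\ell_k$, for which the following hold. Here $\Gamma$ is the image of $F$ in
$\prod_kQ_k$, and $\cX_k$ is the family of all maps from $W_k$ to the set of
subgroups of $A$ of index $q$.
\begin{enumerate}
\item $\sum_k\ell_k|\cB_k|(|A|-1)^{-\ell_k}\le\varepsilon$.
\item If $j<k$, then the edges of a path with label in $\cB_j$ have distinct
walls in $W_k$.
\item A nonempty reduced word of length at most $k$ with no subword in
$\bigcup_{j<k}\cB_j$ is nontrivial in $\Gamma$.
\item For $\chi\in\cX_k$, each component of $T_\chi$ in $\Cay(\Gamma)$ projects
isomorphically onto a component of $T_\chi$ in $\Cay(Q_{k+2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cL_k$ for the set of reduced words with no subword in
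$\bigcup_{j<k}\cB_j$. We arrange that the $k$th system is $(L_k,R_k)$-separated
for $\cL_k$, with $R_k+1\ge2L_k$. To begin, take $Q_1=A^\nu$ acting trivially
on $W_1=\{1,\dots,\nu\}$, with $x_i=i$, the relation of equality, and
$L_1=R_1=1$.

Suppose that the $k$th system has been constructed. The number of words of
length $\ell$ which label a path in $T_\chi$ for some $\chi\in\cX_k$ is at most
\[ |\cX_k||Q_k|\,\nu^\ell(|A|/q-1)^\ell\le
|\cX_k||Q_k|(\nu/q)^\ell(|A|-1)^\ell . \]
Choose $\ell_k$ with $\ell_k|\cX_k||Q_k|(\nu/q)^{\ell_k}\le2^{-k}\varepsilon$,
and let $\cB_k$ consist of those of these words of length $\ell_k$ which lie in
$\cL_k$. This gives (i). Set $L_{k+1}=2L_k+\ell_k$. Take plain covers until the
system is $(L_k,R_{k+1})$-separated for $\cL_k$ with
$R_{k+1}\ge\max(2L_{k+1},k)$. Then take the cover associated to the pullback of
$\cX_k$, and call it $(Q_{k+1},W_{k+1})$. By Lemma~\ref{L-separated} it is
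$(L_{k+1},R_{k+1})$-separated for $\cL_{k+1}$.

A word in $\cL_k$ of length at most $R_{k+1}$ has distinct walls already before
the last cover is taken. So it has distinct walls in all later systems, and if
nonempty it is nontrivial in $Q_{k+1}$. This gives (ii) and (iii). By
Lemma~\ref{L-cell}, closed paths in $T_\chi\subseteq\Cay(Q_{k+2})$ lift to
closed paths in all later systems, which gives (iv).
\end{proof}

\section{Almost decreasing matrix norms}\label{S-norms}

\begin{proposition}\label{P-norms}
Let $\delta>0$. There are an integer $h$, operator space structures
$V_0=\ell_\infty^h,V_1,V_2,\dots$ on $\Cb^h$ with matrix norms $\|\cdot\|_k$,
and matrices $b_1,b_2,\dots$ over $\Cb^h$ such that
\begin{enumerate}
\item each $V_k$ is completely isometric to a subspace of a nuclear
$C^*$-algebra,
\item $\|\cdot\|_k\le\|\cdot\|_0$ and $\|\cdot\|_l\le2\|\cdot\|_k$ whenever
$l\ge k\ge1$,
\item $\|b_k\|_0\le1$, $\|b_k\|_k\ge1/2$, and $\|b_k\|_l\le\delta$ whenever
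$l>k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\nu,N\ge2$ with $2/\sqrt\nu\le\delta$ and $2^{-N}\le\delta$. Apply
Proposition~\ref{P-tower} with a power $q>\nu$ of $2$, with $|A|=2q^N$, and
with $\varepsilon=1/(4(|A|-1))$. Set $h=|S|=\nu(|A|-1)$.

A {\it weight} is a bounded nonnegative function $w$ on the edges of
$\Cay(\Gamma)$. Its {\it degree} at a vertex is the sum of its values on the
incident edges. Define operators on $\ell_2(\Gamma)$ by
$y_w(s)\delta_g=w(\{g,gs\})\delta_{gs}$. For a matrix $b=(b_s)_{s\in S}$ over
$\Cb^S$ set $\|b\|_w=\|\sum_sb_s\otimes y_w(s)\|$. This is a convex function of
$w$. If all degrees of $w$ are at most one, then
$\|b\|_w\le\max_s\|b_s\|=\|b\|_0$ by the Schur test.

A {\it field} is a map $\xi$ which assigns a nonzero subgroup of $A$ to each
coset $gA_i$ in $\Gamma$. We regard $\chi\in\cX_k$ as the field
$gA_i\mapsto\chi(gx_i)$. For an edge $e=\{g,g(i,a)\}$ put
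$p_\xi(e)=(|\xi(gA_i)|-1)^{-1}$ if $a\in\xi(gA_i)$, and $p_\xi(e)=0$ otherwise.
Call a path {\it $k$-bad} if its label lies in $\bigcup_{j<k}\cB_j$, and define
\[ w_{\xi,k}(e)=\frac1\nu\Big(p_\xi(e)-
\sum_{\pi}\prod_{e'\in\pi}p_\xi(e')\Big)_+ , \]
where $\pi$ ranges over the $k$-bad paths through $e$. These weights have
degrees at most one and decrease with $k$.

Suppose that $\xi'$ is a random field such that $\Eb\,p_{\xi'}=p_\xi$ and the
values of $\xi'$ along each $k$-bad path are independent. Then Jensen's
inequality gives
\begin{equation}\label{E-jensen}
w_{\xi,l}\le w_{\xi,k}\le\Eb\,w_{\xi',k}\qquad(l\ge k).
\end{equation}
We use this in two cases. In the first, $\xi'$ is obtained by choosing in each
value of $\xi$ a subgroup of order two, uniformly and independently. In the
second, the values of $\xi$ have index at most $q^{N-1}$ and
$\xi'=\xi\cap\chi$ with $\chi$ uniform in $\cX_k$. In both cases independence
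follows from Proposition~\ref{P-tower}(ii). The identity
$\Eb\,p_{\xi'}=p_\xi$ follows by symmetry, since the automorphisms of $A$ which
preserve a subgroup act transitively on its nonzero elements.

For $1\le i\le N$ let $\cW_{i,k}$ be the set of weights $w$ such that
$w\le w_{\xi,k}$ for some field $\xi$ which is contained in a member of $\cX_k$
and whose values have index at most $q^i$. Define
\[ \|b\|_k=\max\Big(2^{-N}\|b\|_0,\
\max_{1\le i\le N}2^{1-i}\sup_{w\in\cW_{i,k}}\|b\|_w\Big). \]
By Proposition~\ref{P-tower}(iv), for $w\in\cW_{i,k}$ the tuple $y_w$ is a
direct sum of tuples of matrices of size at most $|Q_{k+2}|$. This gives (i).

Let $l\ge k$, $i<N$, and $w\in\cW_{i,l}$. By the second case of
(\ref{E-jensen}), $w$ is dominated by a finite average $w'$ of members of
$\cW_{i+1,k}$. Multiplying these members by $w/w'$ (with $0/0=0$) we see that
$w$ lies in the convex hull of $\cW_{i+1,k}$. Together with the bound
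$\|b\|_w\le\|b\|_0$, which takes care of $i=N$, this gives (ii).

For a finite set $E\subseteq\Gamma$ let $b^E_s$ be the compression to
$\ell_2(E)$ of the unitary $\delta_g\mapsto\delta_{gs}$, so that
$\|b^E\|_0\le1$. The space $\ell_2(E)\otimes\ell_2(\Gamma)$ is the direct sum
over $g\in\Gamma$ of the spans of $\{\delta_f\otimes\delta_{gf}:f\in E\}$. On
the $g$th summand, $\sum_sb^E_s\otimes y_w(s)$ acts as the weighted adjacency
matrix of $w$ on $gE$. Thus $\|b^E\|_w$ is the supremum of the norms of these
matrices, and in particular it is monotone in $w$.

If all values of a field $\xi'$ have order two, then $\nu w_{\xi',k}$ is the
indicator function of a subgraph which has no $k$-bad path and has at most one
edge of each index $i$ at each vertex. By Proposition~\ref{P-tower}(iii) this
subgraph has no cycle of length at most $k$. A forest with degrees at most
$\nu$ has adjacency norm at most $2\sqrt\nu$. So by the first case of
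(\ref{E-jensen}) we have
\begin{equation}\label{E-small}
\|b^E\|_k\le\delta\qquad\text{whenever }k\ge|E|.
\end{equation}

Finally take $\xi$ to be the constant field $A$. A given edge lies on at most
$2\ell$ paths with a given label of length $\ell$, and so
$w_{\xi,k}\ge1/(2h)$ by Proposition~\ref{P-tower}(i). By the second case of
(\ref{E-jensen}), the average of $w_{\chi,k}$ over $\chi\in\cX_k$ has degree at
least $1/2$ everywhere. Each $w_{\chi,k}$ is supported on $T_\chi$ and descends
to the finite graph $\Cay(Q_{k+2})$. Hence for some $\chi$ it has mean degree
at least $1/2$ on some component of $T_\chi$ in that graph. If $E_k$ is the
vertex set of a lift of this component to $\Cay(\Gamma)$, then
$\|b^{E_k}\|_k\ge1/2$ by Proposition~\ref{P-tower}(iv). In view of
(\ref{E-small}), we obtain (iii) by taking $b_k=b^{E_k}$ and passing to a
subsequence.
\end{proof}

\section{Embeddings into nuclear operator spaces}\label{S-nuclear}

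A map from a finite-dimensional space $E_0$ into a nuclear space extends to
every superspace, with control on the completely bounded norm. We will build an
exact space containing a tree of partial extensions of one such map. These will
be large on certain matrices of norm one. On the other hand, in an exact
ambient space any extension must nearly agree on one of these matrices with the
corresponding partial extension. This rigidity comes from the nonexactness of
the sum of the row and column spaces (cf.\ \cite{PisEx}).

Fix $m\ge1$. For $j=m,m-1,\dots,1$ in turn we make the following choices. Put
$\kappa_j=\prod_{l>j}\sqrt{d_l}$. Apply Proposition~\ref{P-norms} with
$\delta=1/\kappa_j$, and write $h_j$ for the resulting dimension. Then choose
an integer $d_j$ such that
\begin{equation}\label{E-parameters}
\sqrt{d_j}\ge12\kappa_j,\qquad
\sqrt{d_j}\ge m(8^m+1)\prod_{l\ge j}3mh_l .
\end{equation}

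We next describe the $j$th building block, dropping the index $j$. Let
$D\subseteq M_d\oplus M_d$ be the span of the elements $r_a=e_{1a}\oplus0$ and
$c_a=0\oplus e_{a1}$ for $1\le a\le d$, so that $\col(r_a)=\row(c_a)=1$. Set
$e_a=r_a+c_a$ and
\[ L=V_0\otimes D,\qquad K=V_0\otimes{\rm span}\{e_1,\dots,e_d\}. \]
The map $r_a\mapsto e_a$, $c_a\mapsto0$ induces a projection of $L$ onto $K$ of
completely bounded norm at most $\sqrt d$.

Take $d$-tuples $(U^k_a)_a$ of unitary matrices which converge strongly to free
Haar unitaries as $k\to\infty$. By the Haagerup-Pisier inequality \cite{HP},
for all $x_1,\dots,x_d$ in a $\lambda$-exact space we have
\begin{equation}\label{E-HP}
\limsup_k\Big\|\sum_a\overline{U^k_a}\otimes x_a\Big\|\le
2\lambda\max(\row(x_a),\col(x_a)).
\end{equation}
Passing to a subsequence we may therefore assume that
$\|\sum_a\overline{U^k_a}\otimes U^l_a\|\le3\sqrt d$ for $k\ne l$. Define a
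matrix-valued map $w_k$ on $D$ by $w_k(r_a)=-w_k(c_a)=U^k_a/\sqrt d$. It is
completely contractive on each of the two summands of $D$, and so
$\|w_k\|_\cb\le2$. For $k,n\ge1$ define maps on $L$ and a matrix over $L$ by
\begin{gather*}
\sigma_n=\id:L\to V_n\otimes D,\qquad
\gamma_k=4\,\id\otimes w_k:L\to V_k\otimes w_k(D),\\
\beta_k=b_k\otimes d^{-1/2}\sum_a\overline{U^k_a}\otimes r_a .
\end{gather*}
Proposition~\ref{P-norms} and (\ref{E-parameters}) yield the following:
\begin{enumerate}
\item[(B1)] $\|\sigma_n\|_\cb\le1$, $\|\gamma_k\|_\cb\le8$, and $\gamma_k$
vanishes on $K$,
\item[(B2)] $\|\sigma_k\circ\sigma_n^{-1}\|_\cb\le2$ and
$\|\gamma_k\circ\sigma_n^{-1}\|_\cb\le16$ for $k\ge n$,
\item[(B3)] $\|\beta_k\|\le1$ and $\|\gamma_k(\beta_k)\|\ge2$,
\item[(B4)] $\|\sigma_n(\beta_k)\|\le1/\kappa$ for $n>k$, and
$\|\gamma_l(\beta_k)\|\le1/\kappa$ for $l\ne k$.
\end{enumerate}

Now we form the tensor product of the blocks $L_1,\dots,L_m$. The symbols
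$\sigma_n$, $\gamma_k$, and $\beta_k$ will always refer to the block in whose
position they stand. For $0\le j\le m$ set
\[ E_j=L_1\otimes\dots\otimes L_j\otimes K_{j+1}\otimes\dots\otimes K_m . \]
For $j\ge1$ let $P_j:E_m\to E_j$ be the projection given by the identity on the
first $j$ factors and the above projections on the others. Put $P_0=0$. Let
$X_m^0$ be the vector space of finitely supported families $x=(x_t)_{|t|<m}$,
indexed by nodes, with $x_t\in(P_{|t|+1}-P_{|t|})E_m$.

For a node $r=(k_1,\dots,k_i)$ with $0\le i\le m$ and for $n\ge1$, define a map
on $E_m$ by
\[ \Theta_{r,n}=\gamma_{k_1}\otimes\dots\otimes\gamma_{k_i}\otimes
\sigma_n\otimes\id\otimes\dots\otimes\id , \]
where $\sigma_n$ is absent if $i=m$. By (B1) we have
$\|\Theta_{r,n}\|_\cb\le8^i$, and $\Theta_{r,n}$ vanishes on $E_{i-1}$ when
$i\ge1$. Let $I(r,n)$ be the set of nodes of length less than $m$ which are
equal to $r^-$, equal to $r$, or have an initial segment $rk$ with $k\ge n$.
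Set
\[ q_{r,n}(x)=\Theta_{r,n}\Big(\sum_{t\in I(r,n)}x_t\Big). \]
We define $X_m$ to be the separated completion of $X_m^0$ for the matrix
seminorms $\|x\|=\sup_{r,n}\|q_{r,n}(x)\|$. It is a separable operator space.

\begin{lemma}\label{L-exact}
The space $X_m$ is $16$-exact.
\end{lemma}

\begin{proof}
Fix $N$, call a node {\it small} if all of its entries are less than $N$, and
let $x$ be a matrix over $X_m^0$ supported on small nodes. There are finitely
many maps $q_{r,n}$ with $r$ small and $n\le N$, and they take values in
nuclear $C^*$-algebras. Since $N$ is arbitrary, it suffices to show that
$\|x\|$ is at most $16$ times the maximum of $\|q_{r,n}(x)\|$ over these maps.

If $r$ is small and $n\ge N$, then $I(r,n)$ and $I(r,N)$ contain the same small
nodes, and so $\|q_{r,n}(x)\|\le2\|q_{r,N}(x)\|$ by (B2).

Suppose that $r=sk$ with $s$ small and $k\ge N$. The only small node in
$I(r,n)$ is $s$, while those in $I(s,N)$ are $s$ and, if it exists, $s^-$. The
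entries of $x_{s^-}$ lie in $E_{|r|-1}$, on which $\Theta_{r,n}$ vanishes.
Hence
\[ q_{r,n}(x)=\Theta_{r,n}(x_{s^-}+x_s),\qquad
q_{s,N}(x)=\Theta_{s,N}(x_{s^-}+x_s). \]
By (B1) and (B2) it follows that $\|q_{r,n}(x)\|\le16\|q_{s,N}(x)\|$.

In the remaining case $r^-$ is not small, and then $q_{r,n}(x)=0$.
\end{proof}

For a node $t=(k_1,\dots,k_j)$ write
$\beta_t=\beta_{k_1}\otimes\dots\otimes\beta_{k_j}$. If $j<m$ define
$\iota_t:E_{j+1}\to X_m$ by letting $\iota_t(z)$ have the component
$(P_{i+1}-P_i)z$ at $t|i$ for $0\le i\le j$, and zero elsewhere. Then $\iota_t$
extends $\iota_{t^-}$. If $j=m$ set $\iota_t=\iota_{t^-}$.

Note that $\iota_\emptyset$ is completely contractive on $E_0$, since
$\Theta_{r,n}$ vanishes on $E_0$ for $r\ne\emptyset$. Also, if $|t|=m$ then
$q_{t,1}\circ\iota_t=\Theta_{t,1}\circ(P_m-P_{m-1})=\Theta_{t,1}$, and so by
(B3) we have
\begin{equation}\label{E-large}
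\|\iota_t(\beta_t)\|\ge2^m .
\end{equation}

\begin{lemma}\label{L-bounded}
Let $t=(k_1,\dots,k_j)$ with $j<m$. Then
$\|\iota_t(\beta_t\otimes y)\|\le8^m\|y\|$ for every matrix $y$ over
$L_{j+1}\otimes K_{j+2}\otimes\dots\otimes K_m$.
\end{lemma}

\begin{proof}
Set $z=\beta_t\otimes y$ and consider $q_{r,n}(\iota_t(z))$. This is zero
unless $I(r,n)$ contains an initial segment of $t$. If it does, let $t|l$ be
the longest one. The initial segments of $t$ in $I(r,n)$ then run without gaps
from $r^-$ (or from $\emptyset$, if $r=\emptyset$) to $t|l$. The sum defining
$q_{r,n}$ telescopes, and as $\Theta_{r,n}\circ P_{|r|-1}=0$ for
$r\ne\emptyset$ we get
\[ q_{r,n}(\iota_t(z))=\Theta_{r,n}(P_{l+1}z). \]
If $l=j$ this equals $\Theta_{r,n}(z)$, which has norm at most $8^m\|y\|$.

Suppose that $l<j$. Since $t|(l+1)\notin I(r,n)$, either $t|l=r$ and
$n>k_{l+1}$, or $t|l=r^-$ and the last entry of $r$ differs from $k_{l+1}$. In
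both cases (B4) shows that the $(l+1)$st factor of $\Theta_{r,n}$ sends
$\beta_{k_{l+1}}$ to a matrix of norm at most $1/\kappa_{l+1}$. The other
factors of $\Theta_{r,n}\circ P_{l+1}$ together have completely bounded norm at
most $8^m\kappa_{l+1}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L-forcing}
Let $Z$ be $m$-exact, and let $v:X_m\to Z$ and $\psi:E_m\to Z$ be complete
contractions such that $\psi=v\circ\iota_\emptyset$ on $E_0$. Then there is a
node $t$ of length $m$ with $\|v(\iota_t(\beta_t))\|\le2$.
\end{lemma}

\begin{proof}
For $|t|=j$ set $A_t(y)=(v\circ\iota_t-\psi)(\beta_t\otimes y)$. When $j<m$,
Lemma~\ref{L-bounded} shows that $A_t$ has completely bounded norm at most
$\Lambda=8^m+1$ on $L_{j+1}\otimes K_{j+2}\otimes\dots\otimes K_m$. Its range
lies in a space of matrices over $Z$, which is $m$-exact.

Write $(\delta_s)$ for the standard basis of $V_0$ in any block, and call a
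tensor product of elements of the form $\delta_s\otimes e_a$ {\it basic}. Basic
tensors have norm one. Let $\eta(t)$ be the maximum of $\|A_t(y)\|$ over all
basic $y\in K_{j+1}\otimes\dots\otimes K_m$, where $y=1$ if $j=m$. By
hypothesis $\eta(\emptyset)=0$.

Let $j<m$, put $d=d_{j+1}$, and let $y\in K_{j+2}\otimes\dots\otimes K_m$ be
basic. Write $b_k=\sum_sb_{k,s}\otimes\delta_s$, where $\|b_{k,s}\|\le1$. Up to
the order of the matrix factors we have
\[ A_{tk}(y)=A_t(\beta_k\otimes y)=\frac1{\sqrt d}\sum_{s=1}^{h_{j+1}}
b_{k,s}\otimes\sum_a\overline{U^k_a}\otimes A_t(\delta_s\otimes r_a\otimes y). \]
Fix $s$ and put $x_a=A_t(\delta_s\otimes r_a\otimes y)$, which does not depend
on $k$. Since $\col(r_a)=1$ we have $\col(x_a)\le\Lambda$. Since $r_a=e_a-c_a$
and $\row(c_a)=1$ we have $\row(x_a)\le\sqrt d\,\eta(t)+\Lambda$. There are
only finitely many $s$ and $y$, and so (\ref{E-HP}) shows that for all large
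$k$
\[ \eta(tk)\le3mh_{j+1}\big(\eta(t)+\Lambda/\sqrt{d_{j+1}}\big). \]
Iterating, and using (\ref{E-parameters}), we find a node $t$ of length $m$
with
\[ \eta(t)\le\sum_{j=1}^m\frac\Lambda{\sqrt{d_j}}\prod_{l\ge j}3mh_l\le1 . \]
As $\|\psi(\beta_t)\|\le1$, this completes the proof.
\end{proof}

\begin{theorem}\label{T-nuclear}
There is a separable $16$-exact operator space which does not embed into any
exact operator space with the completely bounded approximation property. In
particular it does not embed into any nuclear operator space.
\end{theorem}

\begin{proof}
Let $X$ be the $c_0$-direct sum of the spaces $X_m$. It is $16$-exact by
Lemma~\ref{L-exact}. Suppose that $u:X\to Z$ is a completely contractive
embedding, where $Z$ is exact and has the completely bounded approximation
property. Choose $C$ larger than $\|u^{-1}\|_\cb$ and larger than the exactness
and approximation constants of $Z$. Let $m\ge C$.

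By a standard perturbation there is a finite rank map $T:Z\to Z$ with
$\|T\|_\cb\le C$ which is the identity on $u(\iota_\emptyset(E_0))$. Take an
injective complete contraction $\varphi$ from $T(Z)$ into some $M_p$ with
$\|\varphi^{-1}\|_\cb\le C$, and define $v:X_m\to Z\oplus_\infty M_p$ by
\[ v(x)=(1+C)^{-1}\big(u(x)-Tu(x),\,\varphi(Tu(x))\big). \]
Then $v$ is a complete contraction into an $m$-exact space, and
$\|x\|\le C(1+C)^2\|v(x)\|$ for all matrices $x$ over $X_m$.

The complete contraction $v\circ\iota_\emptyset|_{E_0}$ takes values in
$0\oplus M_p$. By Wittstock's theorem it extends to a complete contraction
$\psi$ on $E_m$. Lemma~\ref{L-forcing} and (\ref{E-large}) now give
$2^m\le2C(1+C)^2$, which is false for large $m$.
\end{proof}

\section{Generic isomorphic structure}\label{S-generic}

As in \cite{KL}, we write $\OMex$ for the set of isometry classes of Lip-normed
$1$-exact operator systems under operator Gromov-Hausdorff distance,
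represented by complete systems. The distance is the infimum of the Hausdorff
distances between the Lip-norm unit balls $\cE(\cdot)$ over all unital complete
order embeddings into a common operator system. We use the following facts.
\begin{enumerate}
\item[(G1)] The space $\OMex$ is complete, and the Lip-normed matrix algebras
are dense in it \cite[Thms.\ 4.1 and 5.3]{KL}.
\item[(G2)] If a Lip-normed finite-dimensional operator system $B$ is a
subsystem of a matrix algebra $A$, then $A$ has Lip-norms for which $\cE(A)$ is
arbitrarily close to $\cE(B)$ \cite[Lemma 5.2]{KL}.
\item[(G3)] For a Lip-normed matrix algebra $A$ and $\varepsilon>0$ there is a
$\delta(A,\varepsilon)>0$ with the following property. If $A$ and a Lip-normed
matrix algebra $B$ are subsystems of an operator system, and $\cE(A)$ and
$\cE(B)$ are at Hausdorff distance less than $\delta(A,\varepsilon)$, then some
unital complete order embedding $A\to B$ is within $\varepsilon$ of the
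inclusion of $A$ \cite[Lemma 7.3]{KL}.
\end{enumerate}

\begin{theorem}\label{T-generic}
A generic element of $\OMex$ contains $H$ completely isometrically.
Consequently it does not embed into any locally reflexive $C^*$-algebra, and in
particular it does not embed into any exact $C^*$-algebra.
\end{theorem}

\begin{proof}
The Paulsen system of $H$ is separable and $1$-exact. It is therefore a
subsystem of the Gurarij operator system $Z$, which is the closure of an
increasing union of subsystems $\Cb=Z_1\subseteq Z_2\subseteq\cdots$, each
unitally completely order isomorphic to a matrix algebra \cite{LupU,LupF}. By
Theorem~\ref{T-cstar} and \cite[Thm.\ 8.33]{Kec}, it suffices to give a
strategy for the second player in the Banach-Mazur game on $\OMex$ whose
outcome always contains $Z$.

At the $n$th turn this player selects a Lip-normed matrix algebra $(A_n,L_n)$
in the open set $O_n$ just played, together with a unital complete order
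embedding $j_n:Z_n\to A_n$. The player then plays an open ball about $A_n$ with
closure in $O_n$ and with radius $\rho_n$ so small that
\[ \rho_n\le\delta(A_n,2^{-n}),\qquad
\rho_nL_n\le2^{-n}\|\cdot\|,\qquad
\rho_n\le\rho_{n-1}/2\ \text{ if } n>1 . \]

The first selection is possible by (G1). Given $O_{n+1}$, pick a Lip-normed
matrix algebra $B$ in it, and place $A_n$ and $B$ in a common operator system
so that $\cE(A_n)$ and $\cE(B)$ are at distance less than $\rho_n$. By (G3)
there is a unital complete order embedding $\varphi:A_n\to B$ within $2^{-n}$
of the inclusion. By Arveson's theorem, $\varphi\circ j_n$ and its inverse
extend to unital completely positive maps $f:Z_{n+1}\to B$ and
$g:B\to Z_{n+1}$.

Let $A_{n+1}$ be a matrix algebra containing $B\oplus Z_{n+1}$ unitally.
Identify $B$ with $\{(b,g(b)):b\in B\}$ and set $j_{n+1}(z)=(f(z),z)$, so that
$j_{n+1}$ extends $\varphi\circ j_n$. Amalgamate over $B$
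\cite[Cor.\ 2.7]{KL}. By (G2) we can give $A_{n+1}$ a Lip-norm for which it
lies in $O_{n+1}$ and $\cE(A_{n+1})$ is at distance less than $\rho_n$ from
$\cE(A_n)$.

After a complete run of the game, successive amalgamation places all of the
$A_n$ in one complete operator system. As in the proof of
\cite[Thm.\ 4.1]{KL}, the sets $\cE(A_n)$ converge there to $\cE(X)$ for a
closed Lip-normed subsystem $X$, and this is the outcome of the game. The
distance from $\cE(A_n)$ to $\cE(X)$ is at most $2\rho_n$, and so every
self-adjoint contraction in $A_n$ is within $2^{1-n}$ of $X$. Moreover
$\|j_{n+1}(z)-j_n(z)\|\le2^{-n}\|z\|$ for $z\in Z_n$. Hence
$z\mapsto\lim_nj_n(z)$ extends to a unital complete isometry from $Z$ into $X$,
as desired.
\end{proof}

\end{document}
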